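# Invariants of all solvable Lie algebras with triangular or Borel nilradical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the nilradical of a Borel subalgebra of a complex semisimple Lie algebra with no $\mathfrak{sl}_2$ factor. For every solvable Lie algebra with nilradical $\mathfrak n$ we compute the index and an explicit basis of coadjoint invariants, and we decide when a rational or polynomial basis exists. For strictly upper triangular $n\times n$ matrices this settles the non-diagonal case left open by Boyko, Patera and Popovych. For their diagonal algebras we determine the whole algebra of Casimir operators and show that, for every $n\ge17$, it need not be finitely generated.

## 1. Introduction

Let $\mathfrak s$ be a complex Lie algebra. Functions on $\mathfrak s^*$ carry the bracket $\{F,G\}(\xi)=\xi([d_\xi F,d_\xi G])$. An *invariant* is a locally defined holomorphic function commuting with $\mathfrak s$. Its differential at $\xi$ lies in the stabilizer $\mathfrak s_\xi$. A *basis of invariants* is a set of $\operatorname{ind}\mathfrak s=\min_\xi\dim\mathfrak s_\xi$ functionally independent invariants.

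The polynomial invariants form an algebra $Y(\mathfrak s)$. By Duflo's theorem it is isomorphic to the centre of $U(\mathfrak s)$, the algebra of Casimir operators [D]. We write $\mathfrak t_0(n)$ for the strictly upper triangular $n\times n$ matrices.

**Known results.**

- For a Borel subalgebra and for its nilradical, the invariants are known in all types. See Joseph [J], Kostant [K], Trofimov [Tr] and Panov [P].
- The solvable algebras with nilradical $\mathfrak t_0(n)$ were described by Tremblay and Winternitz [TW1], who computed their invariants for $n=4$ [TW2]. Šnobl and Winternitz [SW] extended the structure theory to all simple types.
- For general $n$, the best result I know of is that of Boyko, Patera and Popovych [BPP]; see also the recent overview in [BL]. It gives a basis of invariants of $\mathfrak a\ltimes\mathfrak t_0(n)$ when $\mathfrak a$ consists of diagonal matrices. The non-diagonal case is left open in the conclusion of [BPP].

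**New results.**

1. Theorem 1 gives the index and a basis of invariants for every solvable algebra with nilradical $\mathfrak n$. The additional generators need not act diagonally or commute with each other, and the root system need not be of type $A$ or irreducible. Section 4 gives determinantal formulas for $\mathfrak t_0(n)$.
2. Theorem 2 gives free generators of the field of rational invariants of each of these algebras. It also gives necessary and sufficient conditions for a rational basis and for a polynomial basis.
3. Theorem 3 determines the whole algebra $Y(\mathfrak s)$ for the algebras of [BPP]. The Cox ring of every blow-up of a projective space of dimension at least two at a finite spanning set of points occurs in this way.

As in [BPP], the method is normalization on a cross-section. We use Kostant's cross-section for the nilradical.

## 2. The main theorem

Let $\mathfrak g$ be complex semisimple with no simple ideal of type $A_1$. Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be a Borel subalgebra, and let $B\supset N$ be the corresponding groups. Write $\Phi^+$ for the positive roots, $\Pi$ for the simple roots, and $\Theta$ for the set of highest roots of the simple ideals. Choose root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$.

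The centre $\mathfrak z$ of $\mathfrak n$ is spanned by the $e_\theta$, $\theta\in\Theta$. For $x\in\mathfrak n$, let $\bar x$ be its projection to $\mathfrak z$ along the other root spaces.

### 2.1. The cascade

Kostant's cascade $\mathcal K\subset\Phi^+$ is a set of strongly orthogonal roots. It consists of $\Theta$ together with the cascade of the root system orthogonal to $\Theta$. Put $m=|\mathcal K|$ and
$$\Sigma=\{\tau\in\mathfrak n^*:\ \tau(e_\gamma)\neq0\iff\gamma\in\mathcal K\}.$$
We use the following results of [K, §§1–3].

**(K1)** Each $\gamma\in\Phi^+\setminus\mathcal K$ has a unique *twin* $\gamma'\in\Phi^+$ with $\gamma+\gamma'\in\mathcal K$. Moreover $\gamma'\notin\mathcal K$ and $(\gamma+\gamma',\gamma)>0$.

**(K2)** The set $X=N\Sigma$ is an affine open $B$-orbit in $\mathfrak n^*$. Every $\tau\in\Sigma$ has stabilizer $\mathfrak n_\tau=\mathfrak r:=\operatorname{span}\{e_\beta:\beta\in\mathcal K\}$. The action map $(N/\exp\mathfrak r)\times\Sigma\to X$ is an isomorphism.

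For $\beta\in\mathcal K$, let $t_\beta$ be the $N$-invariant function on $X$ that equals $e_\beta$ on $\Sigma$. It has weight $\beta$, and $t_\theta=e_\theta$ for $\theta\in\Theta$.

**(K3)** We have $S(\mathfrak n)^N=\mathbb C[\Delta_1,\dots,\Delta_m]$. The $\Delta_i$ are irreducible polynomials with linearly independent weights, and up to scalars they are Laurent monomials in the $t_\beta$. Also
$$\mathbb C[X]^N=\mathbb C[t_\beta^{\pm1}]=\mathbb C[\Delta_i^{\pm1}],\qquad \mathbb C(\mathfrak n^*)^N=\mathbb C(t_\beta:\beta\in\mathcal K).$$

The complement of $X$ is a $B$-stable hypersurface, so $X=\{\Delta_1\cdots\Delta_m\ne0\}$. Formulas for the $\Delta_i$ in every type are given in [P].

### 2.2. A normal form

For $\alpha\in\Pi$ put $V_\alpha=\operatorname{span}\{e_{s_\alpha\theta}:\theta\in\Theta\}$, where $s_\alpha$ is the simple reflection. The next lemma extends the normal forms of [TW1, SW] to semisimple $\mathfrak g$.

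**Lemma 1.** Every solvable Lie algebra $\mathfrak s$ with nilradical isomorphic to $\mathfrak n$ can be written as a vector space direct sum $\{f_a:a\in\mathfrak a\}\oplus\mathfrak n$. Here $\mathfrak a\subset\mathfrak h$ is a subspace, $a\mapsto f_a$ is linear and injective, and
$$[f_a,e_\gamma]=\gamma(a)e_\gamma+\omega_\gamma(a)\qquad(\gamma\in\Phi^+),\tag{1}$$
with the following properties.

1. $\omega_\gamma=0$ for $\gamma\notin\Pi$. For $\alpha\in\Pi$, the vector $\omega_\alpha(a)$ lies in $V_\alpha$ and has $\mathfrak a$-weight $\alpha|_{\mathfrak a}$.
2. The derivation $\nu_a:e_\gamma\mapsto\omega_\gamma(a)$ is nilpotent.
3. $[f_a,f_b]\in\mathfrak n$ has $\mathfrak a$-weight zero and has no component along $e_\beta$ for $\beta\in\mathcal K\setminus\Theta$.

*Proof.* For $v\in V_\alpha$, let $D_{\alpha,v}$ send $e_\alpha$ to $v$ and all other root vectors to zero. Then
$$\operatorname{Der}\mathfrak n=\operatorname{ad}\mathfrak n\oplus\operatorname{ad}\mathfrak h\oplus\bigoplus_{\alpha\in\Pi}\{D_{\alpha,v}:v\in V_\alpha\}.\tag{2}$$
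For simple $\mathfrak g$ this is the theorem of Leger and Luks [LL]; see [SW, Proposition 1]. The semisimple case follows, because the off-diagonal blocks of a derivation of a direct sum are arbitrary linear maps $\mathfrak n_i/[\mathfrak n_i,\mathfrak n_i]\to\mathfrak z(\mathfrak n_j)$.

Take a Cartan subalgebra $\mathfrak c$ of $\mathfrak s$. Its nonzero generalized weight spaces lie in $[\mathfrak s,\mathfrak s]\subset\mathfrak n$, so $\mathfrak s=\mathfrak c+\mathfrak n$. For $x\in\mathfrak c$, the semisimple part of $\operatorname{ad}x|_{\mathfrak n}$ is linear in $x$, commutes with $\operatorname{ad}\mathfrak c$, and vanishes exactly when $x\in\mathfrak n$. These semisimple parts form a torus of derivations.

Maximal tori of $\operatorname{Der}\mathfrak n$ are conjugate under $\operatorname{Aut}\mathfrak n$, and $\operatorname{ad}\mathfrak h$ is one of them because it is self-centralizing. So we may assume that our torus is $\operatorname{ad}\mathfrak a$ with $\mathfrak a\subset\mathfrak h$. Choose $f_a\in\mathfrak c$, linear in $a$, with semisimple part $\operatorname{ad}a$. Then $\nu_a=\operatorname{ad}f_a|_{\mathfrak n}-\operatorname{ad}a$ is nilpotent and commutes with $\mathfrak a$.

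Consider an ideal of type $A_2$ with simple roots $\alpha,\alpha'$. The $\nu_a$ induce commuting nilpotent operators on the plane spanned by $e_\alpha,e_{\alpha'}$ in $\mathfrak n/[\mathfrak n,\mathfrak n]$. If they are not all zero, then $\alpha=\alpha'$ on $\mathfrak a$. In that case we make them strictly triangular by an element of $GL_2\subset\operatorname{Aut}\mathfrak n$, which commutes with $\mathfrak a$.

Now write $\nu_a=\operatorname{ad}y_a+\operatorname{ad}h_a+\sum_\alpha D_{\alpha,\omega_\alpha(a)}$. The decomposition (2) is $\mathfrak h$-stable, so each summand commutes with $\mathfrak a$. We may therefore take $y_a\in\mathfrak c\cap\mathfrak n$, linear in $a$, and remove it by replacing $f_a$ with $f_a-y_a$.

The root $s_\alpha\theta$ is simple only in type $A_2$ and, for short $\alpha$, in type $B_2$. Hence $\nu_a$ is triangular on $\mathfrak n/[\mathfrak n,\mathfrak n]$, with diagonal entries $\alpha(h_a)$. Thus $h_a=0$, which proves (1) and properties 1 and 2.

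If $\omega_\alpha$ has a component along a simple root vector $e_{\alpha'}$, then $\omega_{\alpha'}$ has values in $\mathfrak z$. This holds by triangularity in type $A_2$, and because $\alpha'\perp\Theta$ in type $B_2$. Hence $\nu_a\nu_b\mathfrak n\subset\mathfrak z$, and so $[[f_a,f_b],\mathfrak n]\subset\mathfrak z$.

For $\beta\in\mathcal K\setminus\Theta$ there is a simple root $\alpha$ with $\beta+\alpha\in\Phi^+$, and $\beta+\alpha\notin\Theta$ by strong orthogonality. Therefore $[f_a,f_b]$ has no $e_\beta$-component. It has weight zero because it lies in $\mathfrak c$. ∎

From now on $\mathfrak s$ is in this form, and $s=\dim\mathfrak a$.

### 2.3. The functions $\widehat w$

Let $\mathfrak h_0\subset\mathfrak h$ be the common kernel of the roots in $\mathcal K$, and put $\mathfrak a_0=\mathfrak a\cap\mathfrak h_0$. For $w\in\mathfrak h_0$ and $x\in X$, define
$$T_w(x)=x(y),\quad\text{where } y\in\mathfrak n \text{ solves the linear system } x([w+y,\mathfrak b])=0.$$
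For $\alpha\in\Pi\setminus\mathcal K$, put $\beta=\alpha+\alpha'\in\mathcal K$. Using the bracket on $\mathfrak g^*$, define
$$p_\alpha=\frac{\{e_{-\alpha},t_\beta\}}{\beta(\alpha^\vee)\,t_\beta},\qquad H_\alpha(v)=\sum_{j\ge0}\frac{(-1)^j\,p_\alpha^{\,j+1}}{(j+1)!}\,(\operatorname{ad}e_\alpha)^jv\quad(v\in V_\alpha).$$
The sum has at most three nonzero terms. Lemma 2 below shows that these are well-defined regular functions on $X$. For $w\in\mathfrak a_0$, set
$$\widehat w=f_w+T_w+\sum_{\alpha\in\Pi\setminus\mathcal K}H_\alpha(\omega_\alpha(w)).\tag{3}$$

### 2.4. The matrix $M$

Let $\mathcal R=\{\beta\in\mathcal K:\omega_\beta\neq0\}$. A root $\beta\in\mathcal R$ is simple, so it is not in $\Theta$ and is orthogonal to $\Theta$. Thus $\omega_\beta$ has values in $\mathfrak z$, and we can fix $\theta_\beta\in\Theta$ with $\theta_\beta=\beta$ on $\mathfrak a$. Define
$$(u_\beta,\lambda_\beta)=\begin{cases}(\ln t_\beta,\ \beta|_{\mathfrak a}),&\beta\in\mathcal K\setminus\mathcal R,\\[2pt] (t_\beta/e_{\theta_\beta},\ \omega_\beta/e_{\theta_\beta}),&\beta\in\mathcal R.\end{cases}$$
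Define a skew form on $\mathfrak a$ by
$$\Omega(a,b)=\overline{[f_a,f_b]}-\sum_{(\alpha,\alpha')}\frac{\overline{\omega_\alpha(a)}\;\overline{\omega_{\alpha'}(b)}}{\varepsilon_{\alpha\alpha'}\,t_{\alpha+\alpha'}}.\tag{4}$$
The sum runs over ordered pairs of *simple* roots with $\alpha+\alpha'\in\mathcal K$, and $[e_\alpha,e_{\alpha'}]=\varepsilon_{\alpha\alpha'}e_{\alpha+\alpha'}$. Finally, put
$$\Gamma=\Big\{c\in\mathbb Z^{\mathcal K\setminus\mathcal R}:\sum c_\beta\,\beta|_{\mathfrak a}=0\Big\},\qquad L=\mathbb C(t^c:c\in\Gamma),$$
where $t^c=\prod t_\beta^{c_\beta}$. By Lemma 1, all $\lambda_\beta(a)$ and $\Omega(a,b)$ lie in $\mathbb C[t^c:c\in\Gamma]\subset L$.

For a basis $a_1,\dots,a_s$ of $\mathfrak a$, form the skew matrix of size $s+m$
$$M=\begin{pmatrix}(\Omega(a_i,a_j))&\Lambda\\-\Lambda^{\mathsf T}&0\end{pmatrix},\qquad\Lambda=(\lambda_\beta(a_i)).$$
Put $W=\{w\in\mathfrak a\otimes L:\lambda_\beta(w)=0\text{ for all }\beta\}$. The kernel of $M$ over $L$ consists of the pairs $(w,c)\in W\oplus L^{\mathcal K}$ with
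$$\Omega(a,w)+\sum_\beta c_\beta\lambda_\beta(a)=0\quad\text{for all }a\in\mathfrak a.\tag{5}$$
It contains $\Gamma$, embedded by $c\mapsto(0,c)$.

Since $\Theta\subset\mathcal K\setminus\mathcal R$ and $\beta=\theta_\beta$ on $\mathfrak a$ for $\beta\in\mathcal R$, we have $W\subset\mathfrak a_0\otimes L$. Extend (3) $L$-linearly.

**Theorem 1.** For every solvable Lie algebra $\mathfrak s$ with nilradical $\mathfrak n$,
$$\operatorname{ind}\mathfrak s=m+s-\operatorname{rank}_LM.$$
Extend a $\mathbb Z$-basis of $\Gamma$ to an $L$-basis of $\ker M$. As $(w,c)$ runs over this basis, the functions
$$I_{w,c}=\widehat w+\sum_{\beta\in\mathcal K}c_\beta u_\beta$$
form a basis of invariants of $\mathfrak s$.

The theorem also covers real solvable algebras whose complexified nilradical is $\mathfrak n$. The index is unchanged by complexification, and the real and imaginary parts of the $I_{w,c}$ contain a basis near a generic real point.

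## 3. Proof of Theorem 1

**Lemma 2.**

(a) For $\alpha\in\Pi$ and $\beta\in\mathcal K$, we have $\partial t_\beta/\partial e_\alpha=\delta_{\alpha\beta}$.

(b) The functions $T_w$, $p_\alpha$ and $H_\alpha(v)$ are regular on $X$ and vanish on $\Sigma$. For $\gamma\in\Phi^+$,
$$\{e_\gamma,T_w\}=\gamma(w)e_\gamma,\qquad\{e_\gamma,p_\alpha\}=\delta_{\gamma\alpha},\qquad\{e_\gamma,H_\alpha(v)\}=\delta_{\gamma\alpha}v.$$
These properties determine them uniquely.

*Proof.* (a) For $\tau\in\Sigma$, the differential $d_\tau t_\beta$ lies in $\mathfrak n_\tau=\mathfrak r$. Since $t_\beta=e_\beta$ on $\Sigma$, it equals $e_\beta$. This proves the formula on $\Sigma$. The operator $\partial/\partial e_\alpha$ differentiates along a functional that vanishes on $[\mathfrak n,\mathfrak n]$ and is therefore fixed by $N$. So $\partial t_\beta/\partial e_\alpha$ is $N$-invariant, and the formula holds on $X$.

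(b) Consider first $T_w$. At $\tau\in\Sigma$ the defining system has the solution $y=0$. At $g\tau$, with $g\in N$, it therefore has the solution $\operatorname{Ad}_gw-w$. The solution is unique because $\mathfrak b\cdot x=\mathfrak n^*$, and it is regular in $x$ by Cramer's rule. Since $w+y(x)$ is $N$-equivariant, the function
$$w+T_w:\ \xi\mapsto\xi\big(w+y(\xi|_{\mathfrak n})\big)$$
on $\mathfrak b^*$ is $N$-invariant. This gives the assertions about $T_w$.

Now let $\alpha\in\Pi\setminus\mathcal K$ and $\beta=\alpha+\alpha'$. By (K1), $\beta(\alpha^\vee)\ne0$. By (a), $t_\beta$ does not involve $e_\alpha$. As $[e_{-\alpha},e_\gamma]\in\mathfrak n$ for $\gamma\ne\alpha$, the function $p_\alpha$ is regular on $X$. At $\tau\in\Sigma$ its numerator is $\tau([e_{-\alpha},e_\beta])$, which vanishes because $\alpha'\notin\mathcal K$. The Jacobi identity gives
$$\{e_\gamma,\{e_{-\alpha},t_\beta\}\}=\{[e_\gamma,e_{-\alpha}],t_\beta\}=\delta_{\gamma\alpha}\,\beta(\alpha^\vee)t_\beta .$$

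Each $(\operatorname{ad}e_\alpha)^jv$ is a combination of vectors $e_{\theta-i\alpha}$. These commute with $e_\gamma$ for $\gamma\neq\alpha$, because $\theta$ is a highest root and $\gamma$ involves a simple root other than $\alpha$. So $\{e_\gamma,H_\alpha(v)\}=0$ for $\gamma\ne\alpha$. For $\gamma=\alpha$ the sum telescopes to $v$.

Uniqueness holds because an $N$-invariant function vanishing on $\Sigma$ is zero. ∎

**Step 1: brackets with $u_\beta$.** By (1) and Lemma 2(a),
$$\{f_a,t_\beta\}=\beta(a)t_\beta+\omega_\beta(a).$$
Hence every element of $L$ is an invariant, and
$$\{\mathfrak n,u_\beta\}=0,\qquad\{f_a,u_\beta\}=\lambda_\beta(a).\tag{6}$$

**Step 2: brackets of $\widehat w$ with $\mathfrak n$.** By (1) and Lemma 2(b), for $w\in\mathfrak a_0$,
$$\{\widehat w,e_\gamma\}=\begin{cases}\omega_\gamma(w),&\gamma\in\mathcal R,\\0,&\gamma\notin\mathcal R.\end{cases}\tag{7}$$
This extends $L$-linearly. In particular, $\widehat w$ commutes with $\mathfrak n$ for $w\in W$.

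**Step 3: brackets of $\widehat w$ with $f_a$.** Let $w\in\mathfrak a_0$, and let $\xi\in\mathfrak s^*$ restrict to $\tau\in\Sigma$. We claim that
$$\{f_a,\widehat w\}(\xi)=\Omega(a,w)(\tau).\tag{8}$$

Since $\widehat w-f_w$ vanishes on $\Sigma$, we have $d_\xi\widehat w=f_w+\sum_{\gamma\notin\mathcal K}y_\gamma e_\gamma$ for some numbers $y_\gamma$. By (1),
$$\{f_a,\widehat w\}(\xi)=\tau([f_a,f_w])+\sum_{\alpha\in\Pi\setminus\mathcal K}y_\alpha\,\tau(\omega_\alpha(a)).\tag{9}$$
The first term equals $\tau(\overline{[f_a,f_w]})$ by Lemma 1. To find $y_\alpha$, evaluate (7) at $\xi$ with $\gamma=\alpha'$, the twin of $\alpha$. By (K1),
$$\tau(\omega_{\alpha'}(w))+y_\alpha\,\tau([e_\alpha,e_{\alpha'}])=0.\tag{10}$$
Thus $y_\alpha=0$ unless $\alpha'$ is simple.

Suppose that $\alpha'$ is simple. If $\alpha+\alpha'\notin\Theta$, then both roots are orthogonal to the dominant roots in $\Theta$, so $\omega_\alpha$ and $\omega_{\alpha'}$ have central values. If $\alpha+\alpha'\in\Theta$, the simple ideal has type $A_2$. Their noncentral parts are then multiples of $e_{\alpha'}$ and $e_\alpha$, on which $\tau$ vanishes. In both cases we may replace them by their central parts. Substituting (10) into (9) gives (8).

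For $w\in W$, the function $\{f_a,\widehat w\}$ depends only on $\xi|_{\mathfrak n}$. It commutes with $\mathfrak n$ by Step 2 and the Jacobi identity. It is therefore determined by its values on $\Sigma$, and
$$\{f_a,\widehat w\}=\Omega(a,w)\qquad(w\in W).\tag{11}$$
Equations (5), (6), (7) and (11) show that every $I_{w,c}$ is an invariant.

**Step 4: independence.** For $\xi$ lying over $X$, define
$$\Psi_\xi:\mathfrak a_0\oplus\mathbb C^{\mathcal K}\to\mathfrak s,\qquad\Psi_\xi(w,c)=d_\xi\widehat w+\sum c_\beta\,d_\xi u_\beta .$$
This map is injective, because $d_\xi\widehat w\in f_w+\mathfrak n$ and the $u_\beta$ are local coordinates on $\Sigma$.

At a generic $\xi$, the chosen basis of $\ker M$ specializes to linearly independent vectors. We have $d_\xi I_{w,c}=\Psi_\xi(w(\xi),c(\xi))$ modulo differentials of elements of $L$. Those differentials lie in the span of the $d_\xi I_{0,c}=d_\xi\ln t^c$, with $c$ in the basis of $\Gamma$. These $I_{0,c}$ belong to our list. Hence the listed functions are independent, and $\operatorname{ind}\mathfrak s\ge\dim_L\ker M$.

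**Step 5: completeness.** Let $\xi$ restrict to $\tau\in\Sigma$, and let $x=f_w+y\in\mathfrak s_\xi$, with $w\in\mathfrak a$ and $y\in\mathfrak n$. For $\beta\in\mathcal K$ we have $e_\beta\in\mathfrak n_\tau$, so
$$0=\xi([x,e_\beta])=\beta(w)\tau(e_\beta)+\tau(\omega_\beta(w)).$$
For $\beta\notin\mathcal R$ this says $\beta(w)=0$, whence $w\in\mathfrak a_0$. For $\beta\in\mathcal R$ it then says $\tau(\omega_\beta(w))=0$. So all $\lambda_\beta(w)$ vanish at $\tau$.

By (7), $x-d_\xi\widehat w$ lies in $\mathfrak n_\tau=\mathfrak r$, which is spanned by the $d_\tau u_\beta$. Thus $x=\Psi_\xi(w,c)$ for some $c$. By (6) and (8), the conditions $\xi([f_a,x])=0$ are equations (5) evaluated at $\tau$. Therefore $\dim\mathfrak s_\xi\le\dim\ker M(\tau)$. Taking $\tau$ generic gives $\operatorname{ind}\mathfrak s\le\dim_L\ker M$. ∎

## 4. Triangular nilradicals

Let $\mathfrak n=\mathfrak t_0(n)$, with basis $e_{ij}$, $i<j$. Put
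$$z=e_{1n},\qquad m=[n/2],\qquad r=[(n-1)/2].$$
For a diagonal matrix $a$, the simple roots are $\alpha_k(a)=a_k-a_{k+1}$. The cascade consists of $\beta_k(a)=a_k-a_{n+1-k}$ for $k\le m$, and $\theta=\beta_1$.

Define three submatrices of $E=(e_{ij})$:

- $E_k$ has rows $1,\dots,k$ and columns $n-k+1,\dots,n$;
- $E_k'$ has rows $1,\dots,k$ and columns $k+1,\dots,n-k$;
- $E_k''$ has rows $k+1,\dots,n-k$ and columns $n-k+1,\dots,n$.

Then $\Delta_k=\det E_k$ and $t_k:=t_{\beta_k}=(-1)^{k+1}\Delta_k/\Delta_{k-1}$, with $\Delta_0=1$. For $k\le r$, put
$$T_k=\operatorname{tr}(E_k''E_k^{-1}E_k').$$
Let $P_k$ be the minor obtained from $\Delta_k$ by replacing row $k$ with row $k+1$. Let $Q_k$ be obtained by replacing column $n-k+1$ with column $n-k$.

For $n\ge4$ we have $\nu_a\nu_b=0$, so $[f_a,f_b]$ is central. The normal form is then given by linear forms $\eta_1,\dots,\eta_{n-1}$ and a skew form $\sigma$ on $\mathfrak a$:
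$$\omega_{\alpha_1}=\eta_1e_{2n},\qquad\omega_{\alpha_{n-1}}=\eta_{n-1}e_{1,n-1},\qquad\omega_{\alpha_k}=\eta_kz\ \ (1<k<n-1),\qquad[f_a,f_b]=\sigma(a,b)z.$$
Here $\eta_k=0$ unless $s_{\alpha_k}\theta=\alpha_k$ on $\mathfrak a$, and $\sigma=0$ unless $\theta|_{\mathfrak a}=0$. Conversely, all such data satisfy the Jacobi identity.

**Corollary.** For every solvable Lie algebra with nilradical $\mathfrak t_0(n)$, $n\ge4$, the ingredients of Theorem 1 are as follows.

- We have $u_k=\ln t_k$ and $\lambda_k=\beta_k|_{\mathfrak a}$, with one exception. If $n=2m$ and $\eta_m\ne0$, then $u_m=t_m/z$ and $\lambda_m=\eta_m$.
- If $n$ is even, then $\Omega=z\sigma$. If $n=2m+1$, then
$$\Omega(a,b)=z\,\sigma(a,b)+\frac{z^2}{t_m}\big(\eta_{m+1}(a)\eta_m(b)-\eta_m(a)\eta_{m+1}(b)\big).$$
- For $w\in\mathfrak a_0$,
$$\widehat w=f_w+\sum_{k=1}^r\alpha_k(w)T_k+\frac{\eta_1(w)e_{2n}^2-\eta_{n-1}(w)e_{1,n-1}^2}{2z}+z\sum_{k=2}^r\frac{\eta_k(w)P_k-\eta_{n-k}(w)Q_k}{\Delta_k}.$$

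*Proof.* The cascade contains a simple root only when $n=2m$, namely $\alpha_m$. It contains a sum of two simple roots only when $n=2m+1$, namely $\alpha_m+\alpha_{m+1}$. This gives the first two items.

Regard $E$ as the full matrix of generators of $\mathfrak{gl}_n$. For $i<j$, the derivation $\{e_{ij},\cdot\}$ adds row $i$ to row $j$ and subtracts column $j$ from column $i$. So $N$ acts on $E$ by conjugation with lower unitriangular matrices.

This action conjugates the Schur complement $(e_{ij})_{k<i,j\le n-k}-E_k''E_k^{-1}E_k'$. Its trace $\sum_{k<i\le n-k}e_{ii}-T_k$ is therefore $N$-invariant. Modulo scalar matrices, any $w\in\mathfrak h_0$ equals $-\sum_{k\le r}\alpha_k(w)\sum_{k<i\le n-k}e_{ii}$. Since $E_k'$ vanishes on $\Sigma$, uniqueness in Lemma 2 gives
$$T_w=\sum_{k\le r}\alpha_k(w)T_k.\tag{12}$$
This formula, which also holds for $n=3$, is the one found in [BPP].

The same row and column rule gives
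$$\{e_\gamma,P_k\}=\delta_{\gamma,\alpha_k}\Delta_k,\qquad\{e_\gamma,Q_k\}=-\delta_{\gamma,\alpha_{n-k}}\Delta_k.$$
Both minors vanish on $\Sigma$. Hence $p_{\alpha_k}=P_k/\Delta_k$ and $p_{\alpha_{n-k}}=-Q_k/\Delta_k$. Substituting into (3) gives the third item. ∎

The main theorem of [BPP] is the case $\eta_1=\dots=\eta_{n-1}=0$, $\sigma=0$. There the index is $[n/2]+s-2\operatorname{rank}\Lambda$.

The second term of $\Omega$ is absent both in the diagonal case and for $n=4$. The following examples show its effect. In them, elements of $\mathfrak h$ are given by their values on the simple roots, and all forms not mentioned are zero.

**Example 1.** Take $n=5$ and $\mathfrak a=\langle w,a\rangle$, with $w=(1,0,0,-1)$ and $a=(0,1,1,-1)$. Let $(\eta_2,\eta_3)$ be the basis dual to $(w,a)$. A basis of invariants is
$$q=-\frac{z^3}{\Delta_2},\qquad f_w+\frac{e_{12}e_{25}+e_{13}e_{35}+e_{14}e_{45}}{z}+\frac{z\,(e_{14}e_{35}-z\,e_{34})}{\Delta_2}-q\ln z .$$

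**Example 2.** Take $n=7$ and let $\mathfrak a$ be spanned by $(1,0,0,0,0,-1)$ and $(0,1,0,0,-1,0)$. Let $(\eta_3,\eta_4)$ be the dual basis. The $f_a$ commute with each other and with all Casimir operators of $\mathfrak n$. Nevertheless $\Omega$ has rank two, so the index is $3$. The diagonal algebra with the same $\mathfrak a$ has index $5$.

## 5. Rational and polynomial bases

Return to the general setting, and put
$$\mathcal N=\{(w,c)\in\ker M:\ c_\beta=0\text{ for all }\beta\notin\mathcal R\}.$$
Choose an $L$-basis of $\mathcal N$ with entries in $\mathbb C[t^c:c\in\Gamma]$. Let $\mathcal G$ consist of the corresponding $I_{w,c}$ together with the $t^c$ for $c$ in a $\mathbb Z$-basis of $\Gamma$. The elements of $\mathcal G$ are regular over $X$, so their reduced denominators are monomials in the $\Delta_i$.

**Theorem 2.**

(a) The set $\mathcal G$ is algebraically independent and generates the field of rational invariants of $\mathfrak s$. Hence a rational basis of invariants exists if and only if
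$$\operatorname{rank}\Gamma+\dim_L\mathcal N=m+s-\operatorname{rank}_LM.\tag{13}$$

(b) A polynomial basis exists if and only if (13) holds and each $\Delta_i$ occurring in a denominator of $\mathcal G$ divides some monomial in $\Delta_1,\dots,\Delta_m$ of $\mathfrak a$-weight zero.

*Proof.* (a) Independence follows from Theorem 1.

Choose an $L$-basis $w_i$ of $W$ and complete it by elements $b_j\in\mathfrak a$ to an $L$-basis of $\mathfrak a\otimes L$. The $\widehat w_i$ and $f_{b_j}$ freely generate $\mathbb C(\mathfrak s^*)$ over $\mathbb C(\mathfrak n^*)$. In these variables, a rational invariant $F$ satisfies
$$0=\{F,u_\beta\}=\sum_j\lambda_\beta(b_j)\,\frac{\partial F}{\partial f_{b_j}}\qquad(\beta\in\mathcal K).$$
By the choice of the $b_j$, all these derivatives vanish. So $F$ is a rational function of the $N$-invariants $\widehat w_i$. Write it in lowest terms with one coefficient of the denominator equal to $1$. By uniqueness, all its coefficients are then $N$-invariant. By (K3),
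$$F\in\mathbb C(t_\beta,\widehat w_i)=L(x_1,\dots,x_p,v_1,\dots,v_q).$$
Here the $x_i$ are the monomials in the $t_\beta$ given by a basis of a complement of the saturated lattice $\Gamma$ in $\mathbb Z^{\mathcal K\setminus\mathcal R}$. The $v_j$ are the $\widehat w_i$ and the $u_\beta$, $\beta\in\mathcal R$. All these variables are algebraically independent over $L$.

By (6) and (11), $\{f_a,\cdot\}$ acts on $L[x,v]$ as
$$\delta_a=\sum_i\chi_i(a)\,x_i\frac{\partial}{\partial x_i}+\sum_j\ell_j(a)\frac{\partial}{\partial v_j},$$
where $\ell_j(a)\in L$ and the $\chi_i\in\mathfrak a^*$ are linearly independent over $\mathbb Z$. On polynomials of bounded degree, the two sums are the semisimple and nilpotent parts of $\delta_a$.

Write $F=P/Q$ with $P,Q\in L[x,v]$ coprime. Then $Q$ divides $\delta_aQ$, and $\delta_a$ does not raise degrees. So $P$ and $Q$ are eigenvectors of each $\delta_a$ with the same eigenvalue. Consequently they are killed by the nilpotent parts and have equal weights for the semisimple parts. Thus $P=x^dP_0(v)$ and $Q=x^dQ_0(v)$.

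A polynomial killed by a family of constant vector fields is a polynomial in the linear forms they kill. Here these forms are exactly the $I_{w,c}$ with $(w,c)\in\mathcal N$. This proves (a).

(b) By Lemma 1, $\{f_a,\cdot\}=\operatorname{ad}a+\nu_a$ is the Jordan decomposition on each graded piece of $S(\mathfrak n)$. Take $F\in\mathcal G$ and write $F=P/Q$ in lowest terms in $S(\mathfrak s)$. As above, $P$ and $Q$ are eigenvectors of $\mathfrak s$ with the same character. This character is the $\mathfrak a$-weight $\chi$ of the monomial $Q$.

Suppose the stated conditions hold. Then $Q$ divides a monomial of weight zero, so some graded piece of $S(\mathfrak n)^N$ has a nonzero subspace of weight $-\chi$. The operators $\{f_a,\cdot\}$ preserve this weight space and commute on it. They have a common eigenvector $Q'$, whose character must be $-\chi$. So $F=PQ'/(QQ')$ is a ratio of polynomial invariants. By (a) and (13), $Y(\mathfrak s)$ has transcendence degree $\operatorname{ind}\mathfrak s$, and therefore contains a basis.

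Conversely, suppose a polynomial basis exists. Then (13) holds and $F$ is algebraic over $Y(\mathfrak s)$. For some nonzero $y\in Y(\mathfrak s)$, the element $yF$ is integral over $Y(\mathfrak s)$ and hence lies in $S(\mathfrak s)$. Thus $Q$ divides $y$.

View $y$ as a polynomial in the $f_{a_i}$ over $S(\mathfrak n)$, and let $y_0\neq0$ be the coefficient of a monomial of top degree. Since $[\mathfrak s,\mathfrak s]\subset\mathfrak n$, the element $y_0$ is itself an invariant. So it is a polynomial in the $\Delta_i$ of $\mathfrak a$-weight zero. It is divisible by $Q$, and the quotient again lies in $\mathbb C[\Delta_1,\dots,\Delta_m]$. Any monomial of $y_0$ therefore has weight zero and is divisible by $Q$. ∎

## 6. All Casimir operators of the diagonal algebras

A polynomial basis of invariants need not generate $Y(\mathfrak s)$. We now determine this algebra for the family treated in [BPP].

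Let $\mathfrak s=\mathfrak a\ltimes\mathfrak t_0(n)$, with $n\ge3$ and $\mathfrak a\subset\mathfrak h$. For $k\le r$ put $v_k=\alpha_k|_{\mathfrak a_0}\in\mathfrak a_0^*$. View $S(\mathfrak a_0)$ as the polynomial functions on $\mathfrak a_0^*$, and let $\partial_k$ be the derivative along $v_k$. Extend $w\mapsto\widehat w=w+\sum_{k\le r}\alpha_k(w)T_k$ to an algebra homomorphism $P\mapsto\widehat P$ on $S(\mathfrak a_0)$.

**Theorem 3.**

(a) We have
$$Y(\mathfrak s)=\bigoplus_d\ \Delta^d\cdot\big\{\widehat P:\ P\in S(\mathfrak a_0),\ \ \partial_k^{\,d_k+1}P=0\text{ for }1\le k\le r\big\},$$
where $d$ runs over the elements of $\mathbb Z_{\ge0}^m$ for which $\Delta^d=\prod\Delta_k^{d_k}$ has $\mathfrak a$-weight zero.

(b) Suppose that $\mathfrak a\subset\mathfrak h_0$, that $s\ge3$, and that the $v_k$ define $r$ distinct points of $\mathbb P(\mathfrak a^*)=\mathbb P^{s-1}$. For odd $n$, $Y(\mathfrak s)$ is the Cox ring of the blow-up of $\mathbb P^{s-1}$ at these points. For even $n$, it is a polynomial ring in one variable over that Cox ring. Every spanning configuration of $r$ points occurs.

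(c) For every $n\ge17$ there is a four-dimensional $\mathfrak a$ for which the centre of $U(\mathfrak s)$ is not finitely generated. One can take $\mathfrak a\subset\mathfrak h_0$ with $v_k=(1,k,k^2,k^4)$ for $k\le8$ and $v_k=0$ for $k>8$.

Nagata's counterexample to Hilbert's fourteenth problem is known to yield Lie algebras whose enveloping algebras have non-finitely generated centre [D, 4.9.20]. Part (c) shows that this already happens among the algebras of [BPP]. The relation between Nagata's rings, differential conditions and Cox rings is explained in [M, SX]. The proof of (c) adapts Steinberg's cuspidal-curve argument [St] to Mukai's case of eight points in $\mathbb P^3$.

*Proof.* (a) Here $\Omega=0$ and $W=\mathfrak a_0\otimes L$, so every $\widehat w$ is an invariant. As in the proof of Theorem 2(a), an element $F\in Y(\mathfrak s)$ involves only the variables in $\mathfrak a_0\oplus\mathfrak n$. Substituting $w=\widehat w-T_w$ writes it as a polynomial in the $\widehat w$ with coefficients in $\mathbb C[X]^N$. By (K3),
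$$F=\sum_{d\in\mathbb Z^m}\Delta^d\,\widehat P_d .$$

The $\widehat P_d$ have $\mathfrak h$-weight zero, and the $\Delta^d$ have distinct $\mathfrak h$-weights. Since $\mathfrak h$ acts on $S(\mathfrak s)$, each summand is itself a polynomial. A nonzero summand is an invariant exactly when $\Delta^d$ has $\mathfrak a$-weight zero. It remains to decide when $\Delta^d\widehat P$ has no poles, for $P\neq0$.

Fix $k\le r$. The only pole of $T_k$ is along $\Delta_k=0$, and it has order exactly one. Indeed, as a polynomial in the entries of $E_k'$ and $E_k''$, the function $\Delta_kT_k$ has the cofactors of $E_k$ as coefficients. Put $w'=\widehat w-\alpha_k(w)T_k$, which is regular at the generic point of $\{\Delta_k=0\}$. Taylor's formula gives
$$\widehat P=\sum_j\frac{T_k^{\,j}}{j!}\,(\partial_k^jP)(w').$$
If $\partial_k^jP\neq0$, then $(\partial_k^jP)(w')$ does not vanish identically on $\{\Delta_k=0\}$, because its top-degree part in the variables $\mathfrak a_0$ is that of $\partial_k^jP$. So $\widehat P$ has valuation exactly $-\max\{j:\partial_k^jP\ne0\}$ along $\Delta_k=0$.

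If $n$ is even, the same top-degree argument shows that $\widehat P$ has valuation zero along $\Delta_m=0$. Hence $\Delta^d\widehat P$ is a polynomial exactly when $d\ge0$ and $\partial_k^{d_k+1}P=0$ for all $k\le r$.

(b) The roots $\alpha_1,\dots,\alpha_r$ are coordinates on $\mathfrak h_0$. So every spanning list $v_1,\dots,v_r\in\mathbb C^s$ comes from some $\mathfrak a\subset\mathfrak h_0$. For such $\mathfrak a$, all $\Delta_k$ have weight zero.

Let $P$ be a form of degree $\ell$, and let $v_k\neq0$. Taking $v_k$ as a coordinate vector shows that $\partial_k^{d_k+1}P=0$ if and only if $P$ has multiplicity at least $\mu_k=\ell-d_k$ at $[v_k]$. Thus the graded pieces in (a) are the spaces of sections of the divisors $\ell H-\sum\mu_k\mathcal E_k$, where $H$ is the hyperplane class and the $\mathcal E_k$ are the exceptional divisors. The omitted cases $\mu_k>\ell$ have no nonzero sections. Multiplication is multiplication of forms, so we obtain the Cox ring. For even $n$, $\Delta_m$ is an additional free variable.

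(c) Suppose $Y(\mathfrak s)$ is finitely generated. Let $Y'$ be the sum of the components with $d_1=\dots=d_8$ and $d_k=0$ for $k>8$. It is the ring of invariants of a torus, so it is finitely generated too. As in (b),
$$Y'=\bigoplus_{\ell\ge0,\ \mu\in\mathbb Z}V_{\ell,\mu},$$
where $V_{\ell,\mu}$ is the space of forms of degree $\ell$ in $x_0,\dots,x_3$ with multiplicity at least $\mu$ at the eight points.

Put $q_1=x_0x_2-x_1^2$ and $q_2=x_0x_3-x_2^2$. The ideal $J=(q_1,q_2)$ is a complete intersection whose zero set is the closure of the curve $(1,x,x^2,x^4)$. It is reduced in the chart $x_0=1$, so it is the prime ideal of that curve.

*Claim.* If $0\ne F\in V_{\ell,\mu}$ and $\ell\le2\mu$, then $\ell=2\mu$ and $F\in\mathbb C[q_1,q_2]$.

Choose $j$ maximal with $F\in J^j$, and write $F=\sum_iF_i\,q_1^iq_2^{\,j-i}$ with forms $F_i$ of degree $\ell-2j$. For some $i$ we have $F_i\notin J$, so $\varphi(x)=F_i(1,x,x^2,x^4)$ is nonzero.

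In the chart $x_0=1$, the functions $x=x_1$, $q_1$, $q_2$ are polynomial coordinates, and $\varphi$ is the coefficient of $q_1^iq_2^{\,j-i}$ in $F$. Hence $\varphi$ vanishes to order at least $\mu-j$ at $x=1,\dots,8$. On the other hand,
$$\deg\varphi\le4(\ell-2j)\le8(\mu-j).$$
It follows that $\ell=2\mu$ and that $\varphi$ is a nonzero multiple of $\prod_{k=1}^8(x-k)^{\mu-j}$.

A sum of $\ell-2j$ numbers from $\{0,1,2,4\}$ never equals $4(\ell-2j)-1$. So the subleading coefficient of $\varphi$ is zero. That of the product is $-36(\mu-j)$. Therefore $j=\mu$ and the $F_i$ are constants, which proves the claim.

By the claim, $\ell-2\mu$ defines a nonnegative grading of $Y'$ whose degree-zero part is $\mathbb C[q_1,q_2]$. The degree-one part $\bigoplus_\mu V_{2\mu+1,\mu}$ is then a finitely generated $\mathbb C[q_1,q_2]$-module. So $\dim V_{2\mu+1,\mu}=O(\mu)$. But counting linear conditions gives
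$$\dim V_{2\mu+1,\mu}\ \ge\ \binom{2\mu+4}{3}-8\binom{\mu+2}{3}=2(\mu+1)(\mu+2),$$
a contradiction. Duflo's isomorphism transfers the conclusion to the centre of $U(\mathfrak s)$. ∎

For $3\le s<r$, the Cox ring of $\mathbb P^{s-1}$ blown up at $r$ very general points is finitely generated if and only if
$$\frac1s+\frac1{r-s}>\frac12,$$
by Mukai [M] and Castravet–Tevelev [CT, Theorem 1.3]. By Theorem 3(b), the same inequality decides finite generation of the centre of $U(\mathfrak a\ltimes\mathfrak t_0(n))$ for very general $s$-dimensional $\mathfrak a\subset\mathfrak h_0$. It first fails at $r=8$, $s=4$. So among these very general algebras, $n=17$ is the smallest size at which finite generation fails.
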